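\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Toeplitz products on the Bergman space via the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35, 30H20, 42B25}
\keywords{Toeplitz products, Sarason conjecture, two-weight inequalities, Green function}

\begin{abstract}
We give short, self-contained proofs of two theorems of Aleman, Pott and Reguera: bounded Toeplitz products on the Bergman space are characterised by testing conditions, and Sarason's conjecture is false. The central step, from the Bergman projection to its maximal version, follows from two applications of Hardy's inequality to Green potentials. The counterexample is a pair of functions given by explicit formulas.
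\end{abstract}

\maketitle

\section{Introduction}

Write $dA=dx\,dy/\pi$ on the unit disc $\D$, write $\|\cdot\|$ for the norm of $L^2=L^2(\D,dA)$, and let $A^2$ be the Bergman space of analytic functions in $L^2$. The Bergman projection, the maximal Bergman projection and the Berezin transform of an integrable function $u$ are
\begin{gather*}
Pu(z)=\int_\D\frac{u(w)\,dA(w)}{(1-z\bar w)^2},\qquad
P^+u(z)=\int_\D\frac{u(w)\,dA(w)}{|1-z\bar w|^2},\\
Bu(z)=\int_\D\frac{(1-|z|^2)^2}{|1-z\bar w|^4}\,u(w)\,dA(w).
\end{gather*}
Our subject is the boundedness on $A^2$ of the Toeplitz product
\[
T_fT_g^*u=fP(\bar gu),\qquad f,g\in A^2 .
\]
Since $P(\bar gu)(z)$ is continuous in $u$ for each $z$, Fatou's lemma shows that a bound on a dense subspace holds on all of $A^2$. We always assume that neither $f$ nor $g$ vanishes identically, the other case being trivial. Sarason \cite{Sar} proposed the following criterion.

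\begin{conjecture}
The product $T_fT_g^*$ is bounded on $A^2$ if and only if
\begin{equation}\label{e.sar}
\sup_{z\in\D}B(|f|^2)(z)\,B(|g|^2)(z)<\infty .
\end{equation}
\end{conjecture}

An observation of Cruz-Uribe \cite{CU} turns the question into a two-weight problem for $P$, and \eqref{e.sar} is a two-weight analogue of the B\'ekoll\'e--Bonami condition \cite{BB}. Stroethoff and Zheng \cite{SZ} showed that \eqref{e.sar} is necessary, and that it becomes sufficient when the exponent $2$ is raised to $2+\varepsilon$. Nazarov \cite{Naz} disproved the corresponding conjecture for the Hardy space.

The Bergman space problem was settled by Aleman, Pott and Reguera \cite{APR} with the two theorems below. For an arc $I\subset\T$ of normalised length $|I|$, let $Q_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$ be its Carleson box.

\begin{theorem}\label{t.counter}
Some pair $f,g\in A^2$ satisfies \eqref{e.sar} although $T_fT_g^*$ is unbounded on $A^2$.
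\end{theorem}

\begin{theorem}\label{t.main}
For $f,g\in A^2$, these four conditions are equivalent.
\begin{enumerate}
\item $T_fT_g^*$ is bounded on $A^2$.
\item $u\mapsto P(|g|^2u)$ is bounded from $L^2(|g|^2dA)$ to $L^2(|f|^2dA)$.
\item $u\mapsto P^+(|g|^2u)$ is bounded from $L^2(|g|^2dA)$ to $L^2(|f|^2dA)$.
\item There is a constant $C_0$ such that, for every arc $I\subset\T$,
\[
\|fP^+(|g|^21_{Q_I})\|\le C_0\|g1_{Q_I}\|,\qquad
\|gP^+(|f|^21_{Q_I})\|\le C_0\|f1_{Q_I}\|.
\]
\end{enumerate}
The three operator norms and the least $C_0$ are comparable.
\end{theorem}

The arXiv version of \cite{APR} prints $|g|$ for $|g|^2$ inside the projections in (2) and (3). We have stated the form that is proved there.

The purpose of this paper is to simplify the proofs of both theorems. The hard implication in Theorem \ref{t.main} is (1)$\Rightarrow$(3). In \cite{APR} it is reduced to the testing conditions, which are then verified by means of four auxiliary integral operators, a differential inequality and an absorption argument. In Section \ref{s.green} we prove it directly, with the constant $8$, using neither testing conditions nor Berezin transforms. The point is that the Green function of $\D$, divided by $(1-|z|^2)(1-|w|^2)$, dominates the kernel of $P^+$, while its mixed derivative is the kernel of $P$.

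The counterexample in \cite{APR} combines Stegenga's work on multipliers of the Dirichlet space \cite{Ste}, an interpolation theorem of Dyn'kin \cite{Dyn} and the closed graph theorem. Section \ref{s.counter} keeps their idea of letting $g$ vanish on a Cantor set, but needs none of these results. There $f$ and $g$ are elementary functions of one potential of a Cantor measure.

Sections \ref{s.dyadic} and \ref{s.testing} prove (4)$\Rightarrow$(3). The arguments in these two sections are known, and we give them in full to keep the paper self-contained. They are not used in Section \ref{s.counter}. All constants implied by $\lesssim$ and $\simeq$ are absolute.

\section{The dyadic model}\label{s.dyadic}

We first replace the kernel of $P^+$ by dyadic kernels, as in \cite{PR,APR}, using the two shifted grids of \cite{Mei}. For $\beta\in\{0,1/3\}$, let $\mathcal D^\beta$ consist of the arcs
\[
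\{e^{2\pi it}: m2^{-n}\le t-\beta<(m+1)2^{-n}\},\qquad n\ge0,\ m\in\mathbb Z,
\]
and put
\[
\Phi^\beta(z,w)=\sum_{I\in\mathcal D^\beta}|I|^{-2}1_{Q_I}(z)1_{Q_I}(w).
\]

\begin{lemma}\label{l.dyadic}
For $z,w\in\D\setminus\{0\}$ we have $\Phi^0(z,w)+\Phi^{1/3}(z,w)\simeq|1-z\bar w|^{-2}$.
\end{lemma}

\begin{proof}
Let $J$ be a shortest closed arc containing $z/|z|$ and $w/|w|$, and let $\ell=\max(1-|z|,1-|w|,|J|)$. Then
\[
|1-z\bar w|^2=(1-|zw|)^2+4|zw|\sin^2(\pi|J|)\simeq\ell^2 .
\]
If $z,w\in Q_I$, then $|I|\ge\ell$, so a geometric series gives $\Phi^\beta(z,w)\lesssim\ell^{-2}$.

For the converse, the term $I=\T$ suffices if $\ell\ge1/6$. Otherwise choose $n$ with $3\ell<2^{-n}\le6\ell$. Endpoints of arcs of length $2^{-n}$ from different grids are at least $2^{-n}/3>|J|$ apart. Hence $J$ misses all such endpoints in one of the grids, and lies in an arc $I$ of that grid with $|I|=2^{-n}$. Then $z,w\in Q_I$ and $|I|^{-2}\ge(6\ell)^{-2}$.
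\end{proof}

\section{Testing conditions for the maximal Bergman projection}\label{s.testing}

In this section $\sigma$ and $\omega$ are integrable, almost everywhere positive weights on $\D$, identified with the measures they define.

\begin{theorem}\label{t.testing}
Suppose that every Carleson box $Q$ satisfies
\[
\|P^+(\sigma1_Q)\|_{L^2(\omega)}\le C_0\,\sigma(Q)^{1/2},\qquad
\|P^+(\omega1_Q)\|_{L^2(\sigma)}\le C_0\,\omega(Q)^{1/2}.
\]
Then $\|P^+(\sigma u)\|_{L^2(\omega)}\lesssim C_0\|u\|_{L^2(\sigma)}$ for all $u\in L^2(\sigma)$.
\end{theorem}

Results of this type go back to Sawyer \cite{Saw}, and in the dyadic setting to \cite{NTV,LSU}; see also \cite{Tre}. We follow Hyt\"onen's proof \cite{Hyt}, which uses two parallel families of stopping cubes, a device from \cite{LSSU}.

\subsection{Stopping boxes}
Fix $\beta$ and $n$, and let $\mathcal Q$ be the finite family of boxes $Q_I$ with $I\in\mathcal D^\beta$ and $|I|\ge2^{-n}$. Any two of them are nested or disjoint. Given $0\le u\in L^2(\sigma)$, let $u_Q$ be the $\sigma$-average of $u$ on $Q$.

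Define $\mathcal F\subset\mathcal Q$ by starting from $\D$ and adding, for each $F$ already chosen, the maximal boxes $Q\subset F$ with $u_Q>2u_F$. If $F(Q)$ is the smallest member of $\mathcal F$ containing $Q$, then $u_Q\le2u_{F(Q)}$.

\begin{lemma}\label{l.stop}
For every $\mathcal F'\subset\mathcal F$,
\[
\Big\|\sum_{F\in\mathcal F'}u_F1_F\Big\|_{L^2(\sigma)}^2\le4\sum_{F\in\mathcal F'}u_F^2\,\sigma(F)\le16\|u\|_{L^2(\sigma)}^2 .
\]
\end{lemma}

\begin{proof}
Along the boxes of $\mathcal F$ containing a given point, the averages at least double at each step. So $\sum_{\mathcal F'}u_F1_F$ is pointwise at most twice its largest term, which gives the first inequality. It follows that $S=\sum_{\mathcal F'}u_F^2\sigma(F)$ satisfies
\[
S=\int u\sum_{F\in\mathcal F'}u_F1_F\,d\sigma\le2\|u\|_{L^2(\sigma)}S^{1/2},
\]
which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{t.testing}}
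Let $u,v\ge0$ be unit vectors in $L^2(\sigma)$ and $L^2(\omega)$. Define the $\omega$-averages $v_Q$, the family $\mathcal G$ and the boxes $G(Q)$ from $(v,\omega)$ as above. For $Q=Q_I$ put $a_Q=|I|^{-2}\sigma(Q)\omega(Q)$. By duality, Lemma \ref{l.dyadic} and monotone convergence, it is enough to show that
\[
\sum_{Q\in\mathcal Q}a_Qu_Qv_Q\lesssim C_0 .
\]
The boxes $F(Q)$ and $G(Q)$ are nested, so by symmetry we need only treat the terms with $G(Q)\subset F(Q)$. For these terms $F(G(Q))=F(Q)$.

The families $\mathcal G_F=\{G\in\mathcal G:F(G)=F\}$, $F\in\mathcal F$, partition $\mathcal G$. For $G\in\mathcal G_F$, Lemma \ref{l.dyadic} gives
\[
\sum_{Q\subset G}a_Q\le\int_G\int_G\Phi^\beta\,d\sigma\,d\omega\lesssim\int_GP^+(\sigma1_F)\,d\omega .
\]
The terms in question therefore add up to at most
\begin{align*}
4\sum_{F\in\mathcal F}u_F\sum_{G\in\mathcal G_F}v_G\sum_{Q\subset G}a_Q
&\lesssim\sum_{F\in\mathcal F}u_F\int P^+(\sigma1_F)\sum_{G\in\mathcal G_F}v_G1_G\,d\omega\\
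&\lesssim C_0\sum_{F\in\mathcal F}u_F\,\sigma(F)^{1/2}\Big(\sum_{G\in\mathcal G_F}v_G^2\,\omega(G)\Big)^{1/2}\lesssim C_0 .
\end{align*}
In the last line we used the testing condition, and twice the Cauchy--Schwarz inequality together with Lemma \ref{l.stop}. \qed

\section{From $P$ to $P^+$}\label{s.green}

Throughout this section $f,g\in A^2$ and $N=\|T_fT_g^*\|$. We write $\delta(z)=1-|z|^2$, $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\bar z$.

\begin{theorem}\label{t.green}
If $N<\infty$, then $\|fP^+(|g|v)\|\le8N\|v\|$ for all $v\in L^2$.
\end{theorem}

We need two standard lemmas. The first contains Cruz-Uribe's observation.

\begin{lemma}\label{l.cu}
The operator $k\mapsto fP(gk)$ on $L^2$ and the operator in Theorem \ref{t.main}(2) both have norm $N$, finite or not. Moreover, $|fg|\le N$ on $\D$.
\end{lemma}

\begin{proof}
Let $K_z(w)=(1-\bar zw)^{-2}$. For $u\in L^2$ we have $P(\bar gu)(z)=\langle u,gK_z\rangle$. Since $gK_z\in A^2$, this depends only on $Pu$. Hence $u\mapsto fP(\bar gu)$ has norm $N$ on $L^2$, and the isometric substitutions $u=gk/\bar g$ and $u=gv$ give the first assertion. If $N<\infty$, the second follows from $\langle T_fT_g^*K_z,K_z\rangle=f(z)\overline{g(z)}\|K_z\|^2$.
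\end{proof}

The second is Hardy's inequality. Written with $\partial$ in place of the gradient, it accepts an analytic weight at no cost. Hedenmalm \cite{Hed} used Hardy's inequality in a related way, without such weights, to bound solutions of the $\dbar$-equation in the half-plane.

\begin{lemma}\label{l.hardy}
If $V\in C^\infty(\overline\D)$ vanishes on $\T$ and $h\in A^2$, then
\[
\|hV/\delta\|\le2\|h\,\partial V\| .
\]
\end{lemma}

\begin{proof}
Take first $h=1$. Integration by parts gives
$\|\partial V\|^2=-\int_\D\bar V\,\partial\dbar V\,dA=\|\dbar V\|^2$.
Since $\partial(z/\delta)=\delta^{-2}$ and $V/\delta$ is bounded, it also gives
\[
\|V/\delta\|^2=-\int_\D\frac z\delta\,\partial|V|^2\,dA\le\|V/\delta\|\big(\|\partial V\|+\|\dbar V\|\big).
\]
This settles the case $h=1$. For a polynomial $h$, apply that case to $\bar hV$, noting that $\partial(\bar hV)=\bar h\,\partial V$. The general case follows because polynomials are dense in $A^2$ and both $V/\delta$ and $\partial V$ are bounded.
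\end{proof}

The Green function of the disc satisfies
\begin{equation}\label{e.green}
\Gamma(z,w):=\log\Big|\frac{1-z\bar w}{z-w}\Big|^2
=-\log\Big(1-\frac{\delta(z)\delta(w)}{|1-z\bar w|^2}\Big)
\ge\frac{\delta(z)\delta(w)}{|1-z\bar w|^2}.
\end{equation}
For $\varphi\in C_c^\infty(\D)$, the potential $\Gamma\varphi=\int_\D\Gamma(\cdot,w)\varphi(w)\,dA(w)$ is smooth on $\overline\D$, vanishes on $\T$, and solves $-\partial\dbar\,\Gamma\varphi=\varphi$. Identity \eqref{e.key} below is a form of the classical relation between $\Gamma$ and the Bergman kernel \cite{BS}.

\begin{proof}[Proof of Theorem \ref{t.green}]
Suppose first that $v\ge0$ is smooth and compactly supported in $\D\setminus g^{-1}(0)$. Put
\[
u=v\bar g/|g|,\qquad W=\Gamma(u/\delta),\qquad k=\partial W,\qquad V=\Gamma(gu/\delta).
\]
Since $gu=|g|v\ge0$, inequality \eqref{e.green} gives $P^+(|g|v)\le V/\delta$.

Integration by parts and Lemma \ref{l.hardy} give
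\[
\|k\|^2=\int_\D u\,\overline W/\delta\,dA\le2\|v\|\,\|k\|,\qquad\text{so}\qquad\|k\|\le2\|v\| .
\]
Next, $\dbar(gk)=-gu/\delta=\dbar\partial V$. As $k$ and $\partial V$ are bounded, this shows that $gk-\partial V\in A^2$. On the other hand $\partial V\perp A^2$, because $\int_\D\bar p\,\partial V\,dA=-\int_\D V\,\partial\bar p\,dA=0$ for every polynomial $p$. Therefore
\begin{equation}\label{e.key}
\partial V=gk-P(gk).
\end{equation}
Lemmas \ref{l.hardy} and \ref{l.cu} now yield
\[
\|fP^+(|g|v)\|\le\|fV/\delta\|\le2\|fgk-fP(gk)\|\le4N\|k\|\le8N\|v\| .
\]

Every nonnegative $v\in L^2$ is an $L^2$-limit of functions $v_n$ of the kind just considered. Then $P^+(|g|v_n)\to P^+(|g|v)$ pointwise, and Fatou's lemma preserves the bound. For complex $v$, pass to $|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Lemma \ref{l.cu} gives (1)$\Leftrightarrow$(2). Theorem \ref{t.green} with $v=|g|u$ gives (1)$\Rightarrow$(3), and $|Pu|\le P^+|u|$ gives (3)$\Rightarrow$(2). Applying the operator in (3) and its adjoint to $1_{Q_I}$ gives (4). Finally, (4)$\Rightarrow$(3) is Theorem \ref{t.testing} with $\sigma=|g|^2$ and $\omega=|f|^2$. Each step controls the constants.
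\end{proof}

\section{An explicit counterexample to Sarason's conjecture}\label{s.counter}

Let $E\subset\T$ be the Cantor set of points $\exp\big(3i\sum_{j\ge1}\epsilon_j4^{-j}\big)$, $\epsilon_j\in\{0,1\}$. Let $\mu$ be the probability measure on $E$ for which the $\epsilon_j$ are independent fair bits. Our example is
\begin{equation}\label{e.example}
H(z)=\int_E\frac{d\mu(\xi)}{(1-\bar\xi z)^{3/4}},\qquad
g=\frac1{H^3},\qquad f=\frac{H^3}{(\log(2+H))^{3/4}},
\end{equation}
with principal branches. We shall use the notation
\[
\rho(z)=\operatorname{dist}(z,E),\qquad L(t)=\log(16/t),\qquad D(z,r)=\{w:|w-z|<r\}.
\]
Areas and area integrals always refer to the part of a set that lies in $\D$.

At stage $n$ of its construction, $E$ is covered by $2^n$ arcs of arclength $4^{-n}$ and mass $2^{-n}$, separated by longer gaps. Hence
\begin{equation}\label{e.reg}
\mu(D(z,r))\lesssim r^{1/2}\quad(z\in\mathbb C,\ r>0),\qquad
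\mu(D(\xi,r))\gtrsim r^{1/2}\quad(\xi\in E,\ 0<r\le2).
\end{equation}

\begin{lemma}\label{l.size}
The functions $f$ and $g$ in \eqref{e.example} are analytic in $\D$, and
\[
|g|^2\simeq\rho^{3/2},\qquad|f|^2\simeq\rho^{-3/2}L(\rho)^{-3/2}.
\]
\end{lemma}

\begin{proof}
The integrand defining $H$ has argument between $-3\pi/8$ and $3\pi/8$. So, by \eqref{e.reg},
\[
|H(z)|\simeq\operatorname{Re}H(z)\simeq\int_E\frac{d\mu(\xi)}{|\xi-z|^{3/4}}
=\frac34\int_{\rho(z)}^\infty\frac{\mu(D(z,s))}{s^{7/4}}\,ds\simeq\rho(z)^{-1/4}.
\]
In particular $\operatorname{Re}H>0$. Thus $\log(2+H)$ has real part at least $\log2$ and bounded imaginary part, and $|\log(2+H)|\simeq\log|2+H|\simeq L(\rho)$.
\end{proof}

\begin{lemma}\label{l.area}
For $\xi\in E$ and $0<r\le2$,
\[
\int_{D(\xi,r)}|f|^2\,dA\simeq r^{1/2}L(r)^{-1/2},\qquad
\int_{D(\xi,r)}\rho^{-3/2}L(\rho)^{-1}\,dA=\infty .
\]
\end{lemma}

\begin{proof}
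For $0<s\le2r$, Fubini's theorem and \eqref{e.reg} give
\[
\int_{D(\xi,r)}\mu(D(w,s))\,dA(w)=\int_EA\big(D(\xi,r)\cap D(\eta,s)\big)\,d\mu(\eta)\simeq r^{1/2}s^2 .
\]
Indeed, the area under the integral is $\lesssim s^2$, vanishes for $|\eta-\xi|\ge3r$, and is $\gtrsim s^2$ for $|\eta-\xi|<r/2$. For $0<t\le r$ we also have
\[
\mu(D(w,t))\lesssim t^{1/2}1_{\{\rho<t\}}(w)\lesssim\mu(D(w,2t)).
\]
Hence the area $m(t)$ of $D(\xi,r)\cap\{\rho<t\}$ satisfies $m(t)\simeq r^{1/2}t^{3/2}$.

Let $\psi(t)=t^{-3/2}L(t)^{-a}$ with $a\in\{1,3/2\}$. Since $L>2$ on $(0,2]$, we have $-t\psi'(t)=(3/2-a/L(t))\psi(t)\simeq\psi(t)$ there. Therefore
\[
\int_{D(\xi,r)}\psi(\rho)\,dA=\psi(r)m(r)-\int_0^r\psi'(t)m(t)\,dt
\simeq r^{1/2}\Big(L(r)^{-a}+\int_0^r\frac{dt}{tL(t)^a}\Big).
\]
The last integral equals $2L(r)^{-1/2}$ for $a=3/2$ and diverges for $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter}]
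The function $g$ is bounded, and Lemma \ref{l.area} with $r=2$ shows that $f\in A^2$. Fix $z\in\D$, put $r=\rho(z)$, and choose $\xi\in E$ with $|z-\xi|=r$.

We first verify \eqref{e.sar}. Let $(h,\kappa)$ be either $(|g|^2,3/2)$ or $(|f|^2,-3/2)$. Lemmas \ref{l.size} and \ref{l.area}, with the inclusion $D(z,s)\subset D(\xi,2s)$ for $s\ge r$, give
\[
h\lesssim r^\kappa\ \text{ on }\D\cap D(z,r/2),\qquad
\int_{D(z,s)}h\,dA\lesssim s^{2+\kappa}\quad(s\ge r).
\]
The kernel of $B$ has integral $1$ in $w$ and is at most $4r^2|z-w|^{-4}$. Splitting $\D$ into $D(z,r/2)$ and dyadic annuli about $z$, we get
\[
Bh(z)\lesssim r^\kappa+\sum_{j\ge0}r^2(2^jr)^{-4}(2^jr)^{2+\kappa}\lesssim r^\kappa .
\]
Thus $B(|f|^2)(z)\,B(|g|^2)(z)\lesssim r^{-3/2}r^{3/2}=1$.

On the other hand, $|1-z\bar w|\le|1-z\bar\xi|+|\xi-w|\le2r$ for $w\in D(\xi,r)$, so
\[
P^+(|f|^2)(z)\ge\frac1{4r^2}\int_{D(\xi,r)}|f|^2\,dA\gtrsim r^{-3/2}L(r)^{-1/2}.
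\]
Consequently $|gP^+(|f|^2)|^2\gtrsim\rho^{-3/2}L(\rho)^{-1}$, which is not integrable by Lemma \ref{l.area}. If $T_fT_g^*$ were bounded, Theorem \ref{t.green} would make $v\mapsto|f|P^+(|g|v)$ bounded on $L^2$. Its adjoint would then send $|f|$ to $|g|P^+(|f|^2)\in L^2$, a contradiction.
\end{proof}

\end{document}
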